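\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\seg}[1]{\overline{#1}}

\title{A Short Proof of the $(2+\eps)$-Approximation for\\ Vertex Guarding a WV-Polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ashur, Filtser and Katz (2019) gave a $(2+\eps)$-approximation algorithm for vertex guarding a simple polygon that is weakly visible from an edge. They guard the boundary with a known approximation scheme, and then show, by analyzing the regions that are still unseen, that doubling the number of guards suffices for the interior. We give a short proof of their theorem in which these regions play no role. Join each guard to the distinguished edge by one arbitrary line of sight. A connectedness argument shows that every unseen point lies under two of these segments that cross, and one more vertex per segment sees all such points.
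\end{abstract}

\section{Introduction}

In the Art Gallery Problem one is given a simple polygon $P$ with $n$ vertices, and asked for a smallest set of points that together see all of it. Here $P$ is a closed region, and $p$ \emph{sees} $q$ if $\seg{pq}\subseteq P$. A set $G$ \emph{guards} a set $S$ if each point of $S$ is seen by a point of $G$. We consider vertex guards, and write $\opt$ for the least number of vertices that guard $P$.

We call $P$ \emph{weakly visible}, or a \emph{WV-polygon}, if each of its points sees some point of a fixed edge $e$, the \emph{base}. Ashur, Filtser and Katz~\cite{AFK} proved that a set of at most $(2+\eps)\opt$ vertices guarding a WV-polygon can be found in polynomial time, for every fixed $\eps>0$. An approximation scheme for guarding the boundary was already available. The difficulty is that guards who see the whole boundary may miss interior points. The purpose of this paper is to overcome this difficulty by a simpler argument.

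\paragraph{Related work.}
For vertex guarding a general simple polygon, Ghosh~\cite{Ghosh} obtained the ratio $O(\log n)$, and King and Kirkpatrick~\cite{KK} obtained $O(\log\log\opt)$. For WV-polygons, Bhattacharya, Ghosh and Roy~\cite{BGR} gave a $6$-approximation algorithm which, as explained in~\cite{AFK}, guards the boundary but not always the interior. The approximation scheme for the boundary is due to Katz~\cite{Katz} and to Ashur, Filtser, Katz and Saban~\cite{AFKS}. It adapts the local search analysis of Gibson et al.~\cite{GKKV} for terrains. Recently, Mondal, Das and Roy~\cite{MDR} showed that guards placed \emph{on the base} see the whole polygon as soon as they see its boundary. Lemma~\ref{lem:block} below can be viewed as an extension of this fact to guards off the base.

\paragraph{Results.}
We reprove the theorem of~\cite{AFK}, with the same ratio and running time (Theorem~\ref{thm:main}). Like the original proof, ours takes the boundary scheme as given. We also owe to~\cite{AFK} the plan of covering the unseen points by triangles that stand on the base, choosing each triangle by a topmost crossing, and guarding it from a single vertex.

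What changes is the source of the triangles, and the reason that they suffice. In~\cite{AFK} their sides are edges of the guards' visibility polygons. The proof there studies the pockets behind these edges, classifies the edges as upper or lower, shows that the unseen regions are convex, walks around each region, and compares slopes. We need none of these steps. In Section~\ref{sec:structure} we show that \emph{any} one segment from each guard to the base will do, by looking at a single unseen point and the rays through it. The argument assumes neither general position nor convex angles at the ends of the base. Section~\ref{sec:algorithm} derives the algorithm.

\section{Structural analysis}
\label{sec:structure}

Let the base $e=\seg{uv}$ lie on a horizontal line $\ell$, with $u$ to the left of $v$ and with $P$ locally above $e$. The word ``above'' always means strictly above. The \emph{chain} $C$ is the boundary $\partial P$ with the interior of $e$ removed.

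We use one topological fact throughout: \emph{a triangle or a simple quadrilateral whose sides lie in $P$ is contained in $P$.} This holds because the complement of $P$ is connected and unbounded. Triangles are allowed to be degenerate.

\subsection{Visibility from the base}

We begin with two routine facts. For a point $p\in P$ above $\ell$, let $I(p)$ be the set of points of $e$ that $p$ sees. It is nonempty and closed, and if $a,b\in I(p)$ then $\triangle apb\subseteq P$. So $I(p)$ is a segment, and the triangle $T(p)$ with base $I(p)$ and apex $p$ lies in $P$.

\begin{claim}\label{clm:vertex}
The triangle $T(p)$ contains a vertex of $P$. This vertex sees all of $T(p)$.
\end{claim}
\begin{proof}
Let $b$ be the right endpoint of $I(p)$. If $\seg{pb}$ contained no vertex, it could meet $\partial P$ only at $p$ and $b$, transversally and in the interiors of edges. Then $p$ would also see points of $e$ slightly to the right of $b$. The second assertion holds since $T(p)$ is convex.
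\end{proof}

\begin{claim}\label{clm:low}
Let $g\in P$ lie on or below $\ell$. Then $u$ or $v$ sees $g$. Moreover, if $g$ is not interior to $e$, then every point $t$ above $\ell$ that is seen by $g$ is also seen by $u$ or $v$.
\end{claim}
\begin{proof}
A point of $P\cap\ell$ sees a point of $e$ along $\ell$, and hence sees all of $e$. A segment in $P$ cannot reach the interior of $e$ from below, so a point below $\ell$ must see $u$ or $v$. For the same reason, the point $c$ at which $\seg{gt}$ meets $\ell$ is not interior to $e$. Take $z\in I(t)$. Then $\triangle ctz\subseteq P$, and its side $\seg{cz}$ contains $u$ or $v$.
\end{proof}

\subsection{Sight lines}

Let $G=\{g_1,\dots,g_k\}\subseteq P$ guard $C$. For each $i$, fix an arbitrary point $x_i\in e$ that $g_i$ sees. We call $\sigma_i=\seg{g_ix_i}$ the \emph{sight line} of $g_i$, and $x_i$ its \emph{foot}. Points of $e$ are ordered from left to right, and the guards are numbered so that $x_1\le\dots\le x_k$.

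A point of $P$ is \emph{hidden} if no point of $G\cup\{u,v\}$ sees it. Fix a hidden point $p$. By Claim~\ref{clm:low}, it lies above $\ell$. We say that $\sigma_i$ \emph{blocks} a point $z\in I(p)$ if there is a point $q\in\sigma_i$ with
\[
p\in\seg{zq}\subseteq P .
\]
That is, the ray from $z$ through $p$ meets $\sigma_i$ after passing $p$ and before leaving $P$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small,scale=1.05]
\begin{scope}
\fill[gray!20] (0.2,0)--(0.5,2)--(2.4,2.4)--(2,0)--cycle;
\draw[thick] (-0.2,0)--(2.9,0);
\draw[blue,thick] (0.2,0)--(0.5,2);
\draw[dashed] (0.5,2)--(2.4,2.4)--(2,0);
\fill (2.133,0.8) circle (1.5pt) node[right] {$p$};
\node[below] at (0.2,0) {$x_i$};
\node[below] at (2,0) {$z$};
\node[above] at (0.5,2) {$g_i$};
\node[above] at (2.4,2.4) {$t$};
\node at (1.25,1.1) {$Q$};
\node at (1.3,-0.8) {(a)};
\end{scope}
\begin{scope}[xshift=4cm]
\fill[gray!20] (1.5,0)--(1.5,1.8)--(3,0)--cycle;
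\draw[thick] (0,0)--(3.3,0);
\draw[blue,thick] (0.3,0)--(3,2.25);
\draw[blue,thick] (3,0)--(1,2.4);
\draw[dashed] (1.5,0)--(1.5,1.8);
\fill (1.5,0.45) circle (1.5pt) node[right] {$p$};
\fill (1.5,1) circle (1.2pt);
\fill (1.5,1.8) circle (1.2pt);
\node[left] at (1.5,1.1) {$q_i$};
\node[right] at (1.5,1.9) {$q_j$};
\node[below] at (0.3,0) {$x_i$};
\node[below] at (1.5,0) {$z$};
\node[below] at (3,0) {$x_j$};
\node[above] at (3,2.25) {$g_i$};
\node[above] at (1,2.4) {$g_j$};
\node at (1.6,-0.8) {(b)};
\end{scope}
\begin{scope}[xshift=8.7cm]
\fill[gray!20] (1.4,0)--(1.217,0.915)--(3.2,0)--cycle;
\draw[thick] (-0.3,0)--(3.5,0);
\draw[blue,thick] (0,0)--(1.2,2.4);
\draw[blue,thick] (3.2,0)--(-0.05,1.5);
\draw[blue,thick] (1.4,0)--(0.92,2.4);
\fill (1.7,0.3) circle (1.5pt) node[right] {$p$};
\node[below] at (0,0) {$x_i$};
\node[below] at (1.4,0) {$x_m$};
\node[below] at (3.2,0) {$x_j$};
\node at (1.6,-0.8) {(c)};
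\end{scope}
\end{tikzpicture}
\caption{The proofs of (a) Lemma~\ref{lem:block}, (b) Lemma~\ref{lem:tent}, and (c) Lemma~\ref{lem:top}. Sight lines are blue.}
\label{fig:proofs}
\end{figure}

\begin{lemma}\label{lem:block}
Every point $z\in I(p)$ is blocked by some sight line.
\end{lemma}
\begin{proof}
Extend $\seg{zp}$ beyond $p$ as far as possible within $P$, to a point $t$. Then $t\in C$, so some guard $g_i$ sees $t$. Since $T(t)$ contains the hidden point $p$, it contains none of $g_i,u,v$. Thus $g_i\notin e$, and neither $u$ nor $v$ sees $t$. By Claim~\ref{clm:low}, $g_i$ is above $\ell$.

Suppose that $\sigma_i$ is disjoint from $\seg{zt}$. Then $Q=x_ig_itz$ is a simple quadrilateral, and $Q\subseteq P$ (Figure~\ref{fig:proofs}(a)). It is not reflex at $x_i$ or $z$, which are its lowest vertices. Nor is it reflex at $t$, or else $\seg{zt}$ could be extended inside $Q$. Hence $g_i$, the only vertex that may be reflex, sees all of $Q$. This is impossible, as $p\in Q$.

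So $\sigma_i$ meets $\seg{zt}$ at a point $q$. Since $\triangle g_iqt\subseteq P$, the guard $g_i$ sees all of $\seg{qt}$. Therefore $p\in\seg{zq}$.
\end{proof}

\subsection{Tents}

If $x_i<x_j$ and the sight lines $\sigma_i,\sigma_j$ meet at a point $o$ above $\ell$, we call $\Delta_{ij}=\triangle x_iox_j$ a \emph{tent} of $g_i$, with \emph{apex} $o$. Note that $\Delta_{ij}\subseteq T(o)$.

\begin{lemma}\label{lem:tent}
Every hidden point $p$ lies in a tent.
\end{lemma}
\begin{proof}
If $\sigma_i$ blocks $z$ at $q$, then $p\in\triangle zqx_i\subseteq P$, so $x_i\in I(p)$. Also $x_i\ne z$, because $p\notin\sigma_i$.

Let $L$ be the set of points $z\in I(p)$ that are blocked by some $\sigma_i$ with $x_i\le z$, and define $R$ in the same way with $x_i\ge z$. Both sets are closed, since $P$ and the finitely many sight lines are compact. They cover $I(p)$ by Lemma~\ref{lem:block}. As blocking sight lines have their feet in $I(p)$, the right endpoint of $I(p)$ is in $L$ and the left endpoint is in $R$. A segment is connected, so there is a point $z\in L\cap R$.

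We thus have sight lines $\sigma_i,\sigma_j$, with $x_i<z<x_j$, that block $z$ at points $q_i,q_j$. By symmetry, assume that $q_i\in\seg{zq_j}$ (Figure~\ref{fig:proofs}(b)). The triangle $\triangle zq_jx_j\subseteq P$ contains $p$, so it does not contain $g_i$. From $q_i$ to $g_i$, the segment $\sigma_i$ runs above $\ell$ and to the right of the line through $z$ and $p$. It must therefore leave this triangle through the side $\seg{q_jx_j}\subseteq\sigma_j$. Hence the tent $\Delta_{ij}$ exists and has $q_i$ on its left side. It contains $z$ as well, and so it contains $p\in\seg{zq_i}$.
\end{proof}

For each guard that has a tent, choose one with the highest apex, and call it the \emph{top tent} of that guard.

\begin{lemma}\label{lem:top}
Every hidden point $p$ lies in a top tent.
\end{lemma}
\begin{proof}
Among the tents that contain $p$, take $\Delta_{ij}$ with $i$ largest. Let $\Delta_{im}$ be the top tent of $g_i$, and suppose that $p\notin\Delta_{im}$ (Figure~\ref{fig:proofs}(c)). At the height of $p$, the segment $\sigma_m$ is then strictly to the left of $p$, and hence of $\sigma_j$. At the height of the apex of $\Delta_{ij}$, where $\sigma_j$ meets $\sigma_i$, it is weakly to the right of $\sigma_j$. So $\sigma_m$ and $\sigma_j$ meet higher than $p$, and $p\in\Delta_{mj}$. As $m>i$, this contradicts the choice of $i$.
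\end{proof}

\section{The Algorithm}
\label{sec:algorithm}

Given a set $G$ of $k$ points that guards $C$, we compute a set $G'$ of vertices as follows.

\begin{algorithm}[H]
\caption{Completing a set that guards the chain}
\label{alg:main}
\begin{enumerate}
\item If $k=1$, return $G'=\emptyset$.
\item Choose a sight line for each guard, giving the foot $u$ to a guard that sees $u$. Number the guards so that $u=x_1\le\dots\le x_k$.
\item For each $1<i<k$ such that $g_i$ has a tent, find the apex $o_i$ of its top tent and a vertex $w_i\in T(o_i)$.
\item Return the set $G'$ consisting of $u$, $v$ and the vertices $w_i$.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:correct}
The set $G\cup G'$ guards $P$, and $|G'|\le|G|$.
\end{lemma}
\begin{proof}
A single guard that sees $C$ sees $u$ and $v$, and hence $e$. It thus sees all of $\partial P$, and therefore all of $P$.

Now let $k\ge2$. Clearly $|G'|\le 2+(k-2)=k$. A point not seen by $G\cup\{u,v\}$ lies in the top tent of some guard $g_i$, by Lemma~\ref{lem:top}. Here $i\ne1$, since every tent of $g_1$ is seen from its corner $u$, and $i\ne k$, since $g_k$ has no tent. So the point lies in $T(o_i)$ for some $1<i<k$, and by Claim~\ref{clm:vertex} the vertex $w_i$ exists and sees it.
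\end{proof}

\paragraph{Running time.}
The part of $e$ seen by a given point can be computed in $O(n)$ time~\cite{JS,Lee}. Thus each foot, each triangle $T(o_i)$ and each vertex $w_i$ is found in $O(n)$ time. Each apex $o_i$ is found in $O(k)$ time. When $G$ consists of vertices, the total is $O(kn)=O(n^2)$.

\paragraph{Guarding the chain.}
The set $G$ comes from the same scheme as in~\cite{AFK}. That scheme approximates the least number of vertices that guard the boundary. This number is at most $\opt$, and we need only the following consequence.

\begin{theorem}[\cite{AFKS,Katz}]\label{thm:chain}
For a WV-polygon with $n$ vertices and any $\delta>0$, a set of at most $(1+\delta)\opt$ vertices that guards $C$ can be computed in $n^{O(1/\delta^2)}$ time.
\end{theorem}

Take $\delta=\eps/2$, and run Algorithm~\ref{alg:main} on the resulting set $G$. By Lemma~\ref{lem:correct}, the set $G\cup G'$ guards $P$ and has at most $2|G|\le(2+\eps)\opt$ vertices. This proves the theorem of Ashur, Filtser and Katz.

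\begin{theorem}\label{thm:main}
Let $P$ be a WV-polygon with $n$ vertices, and let $\eps>0$. A set of at most $(2+\eps)\opt$ vertices that guards all of $P$, including its interior, can be computed in $n^{O(1/\eps^2)}+O(n^2)$ time.
\end{theorem}

\paragraph{A remark on the angles at $u$ and $v$.}
In~\cite{Katz} the scheme is first developed for convex angles at $u$ and $v$. In that case it approximates, within $1+\delta$, the least number of vertices that guard any given polynomial-size set $W\subseteq C$. For completeness, we derive Theorem~\ref{thm:chain} for arbitrary angles from this statement, by a variant of the reduction in~\cite{AFK,Katz}.

Cut $C$ at its vertices and wherever it crosses a line through two vertices. All points of an open piece are seen by the same vertices. Take the cut points and one point of each piece, and let $W$ consist of those that neither $u$ nor $v$ sees. The closure $P^+$ of the part of $P$ above $\ell$ is a WV-polygon with convex base angles, whose base contains $e$. By Claim~\ref{clm:low}, the set $W$ lies above $\ell$, and so does every vertex of $P$ or $P^+$ that sees a point of $W$. Guarding $W$ is therefore the same problem in both polygons. Solving it in $P^+$ with parameter $\delta/2$ and adding $u$ and $v$, we guard $C$ with at most $(1+\delta/2)\opt+2$ vertices. This is enough when $\opt\ge4/\delta$. Otherwise, a smallest set that guards $C$ is found by trying all sets of at most $4/\delta$ vertices.

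\paragraph{Boundary guards.}
Lemma~\ref{lem:correct} does not require the points of $G$ to be vertices. So for boundary guards, and even for arbitrary point guards, Algorithm~\ref{alg:main} turns a $c$-approximate solution for the boundary of a WV-polygon into a $2c$-approximate solution for the whole polygon.

\end{document}
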